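\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\MALLw}{\mathsf{MALLw}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\nd}{\lceil\sigma\rceil}
\newcommand{\cond}{\lceil\pi\rceil}
\newcommand{\ol}{\overline}

\begin{document}

\title[Excluded patterns for MALL]{Excluded patterns for MALL:\\ the largest hereditary fragments at each level of the polynomial hierarchy}
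\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das used focussed proof search to obtain fragments of $\MALL$, and of its affine variant $\MALLw$, complete for the levels of the polynomial hierarchy. We determine how far such fragments can be enlarged. For each level we define complete fragments by excluding finitely many patterns from the syntax tree. They contain Das's fragments and, at every level but $\coNP$, they contain theorems whose focussed proofs alternate arbitrarily often. Our main result is that they are optimal: a hereditary class of formulas either lies within one of them or is hard for the dual level. A hereditary class that lies within none of them, at any level, is $\PSPACE$-complete.

The gain comes from separating the two positive connectives. Alternation between $\oplus$ and $\with$ costs nothing, however long it continues, unless one of two patterns appears that already give $\PSPACE$-hardness. The intermediate levels are governed by $\otimes$.
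\end{abstract}

\maketitle

\section{Introduction and motivation}

A cut-free sequent calculus doubles as a decision procedure, and the shape of a formula often tells us how expensive that procedure will be. For \emph{multiplicative additive linear logic} ($\MALL$) \cite{Gir87} the following are known:
\begin{itemize}
\item the whole logic is $\PSPACE$-complete \cite{LMSS92};
\item its multiplicative fragment is $\NP$-complete \cite{Kan92};
\item both $\MALL$ and its affine variant $\MALLw$ have fragments complete for each level of the polynomial hierarchy \cite{Das18,Das20}.
\end{itemize}

The last result, due to Das, is our starting point and is to our knowledge the strongest of its kind. It rests on \emph{focussing} \cite{And92}. A fragment is defined by bounding the number of alternations between nondeterministic phases of proof search, where $\otimes$ and $\oplus$ are decomposed, and co-nondeterministic phases, where $\with$ is. This gives a sufficient condition for membership in a level, and leaves open what a necessary condition might be.

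\begin{question}
Exactly which fragments of $\MALL$ lie in a given level of the polynomial hierarchy?
\end{question}

An arbitrary set of formulas may be easy for accidental reasons, so some closure condition is needed. We answer the question for \emph{hereditary} fragments: roughly, those closed under deleting subformulas, adding or changing atoms, and changing the $\with$-free operands of $\otimes$ and $\oplus$. For $k\geq1$ and $c\geq2$ we define polynomial-time recognisable hereditary fragments $\Sc_{k,c}$ and $\Pc_{k,c}$. We prove the following for both logics (Thm.~\ref{thm:main}).
\begin{enumerate}
\item $\Sc_{k,c}$ is $\Sigma^p_k$-complete and $\Pc_{k,c}$ is $\Pi^p_k$-complete.
\item A hereditary fragment is either contained in some $\Sc_{k,c}$ or $\Pi^p_k$-hard. Dually, it is either contained in some $\Pc_{k,c}$ or $\Sigma^p_k$-hard.
\item A hereditary fragment contained in none of these classes is $\PSPACE$-complete.
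\end{enumerate}
So, unless the hierarchy collapses, no hereditary fragment improves on ours at any level. Our fragments contain those of Das, once an order parameter in his definition is fixed (Sect.~\ref{sec:compare}).

To see what counting phases misses, consider the formulas
\[
B_{n+1}\ =\ P_n\oplus\big((a_n\with b_n)\parr B_n\big),
\]
with $a_n,b_n$ literals and $B_0,P_n$ free of $\with$. Focussed proof search alternates about $2n$ times on $B_n$, and may have $2^n$ branches. Nonetheless provability of these formulas is in $\Pi^p_2$. If the displayed $\oplus$ is changed to $\otimes$, the least hereditary fragment containing them is $\PSPACE$-complete. The same happens if we keep $\oplus$ but join two such formulas by $\parr$.

Several of our tools have precedents. Enforcing an order of play by locks and keys is due to \cite{LMSS92}. Our token game is a variant of Kanovich's computational reading of Horn sequents \cite{Kan92}; see also \cite{DMS10} for proof search in $\MALL$ as a game. From \cite{Das20} we take the treatment of $\bot\oplus a$ as an atom, the use of many copies of a literal, and the positive and negative encodings of a matrix. We count branches using Girard's slices \cite{Gir96}. Confining the universal player to polynomially many positions is also the idea behind Zhuk's dichotomy for quantified constraints \cite{Zhu24}, though the setting and argument there are different. Classifying all structural restrictions of a problem is in the spirit of \cite{Gro07}.

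Sect.~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:patterns} introduces the patterns and fragments. Lower bounds are proved in Sect.~\ref{sec:lower} and upper bounds in Sect.~\ref{sec:upper}. Sect.~\ref{sec:main} combines them and makes the comparison with \cite{Das20}, and Sect.~\ref{sec:conc} concludes.

\section{Preliminaries on complexity and linear logic}\label{sec:prelim}

\subsection{Quantified Boolean formulas}
All quantified Boolean formulas (QBFs) will be closed and prenex, with a constant-free matrix in negation normal form.

\begin{theorem}[\cite{Sto76,Wra76}]\label{thm:qbf}
Truth of QBFs with $k\geq1$ alternating quantifier blocks is $\Sigma^p_k$-complete if the first block is existential, and $\Pi^p_k$-complete if it is universal. If the last block is universal, this remains so for matrices in disjunctive normal form. Truth of QBFs $\exists x_1\forall y_1\cdots\exists x_n\forall y_n.\varphi$, with $n$ unbounded, is $\PSPACE$-complete.
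\end{theorem}

\subsection{The systems $\MALL$ and $\MALLw$}
Formulas are built from literals $p,\ol p$ and units $\bot,1,0,\top$ by the \emph{positive} connectives $\otimes,\oplus$ and the \emph{negative} connectives $\parr,\with$. A \emph{cedent} is a multiset of formulas. $\MALL$ has the initial sequents $\vdash p,\ol p$ and $\vdash1$ and $\vdash\Gamma,\top$, and the rules
\[
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\quad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\quad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}\quad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_0\oplus A_1}\quad
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}.
\]
$\MALLw$ allows an arbitrary context in every initial sequent. In both systems the $\parr$ and $\with$ rules are invertible, and provability is in $\PSPACE$.

We treat the two logics together. A set $\FF$ of formulas is \emph{in} a complexity class if, for each logic, some language of that class agrees with provability on $\FF$. It is \emph{hard} for the class if there is a polynomial-time map from a complete problem into $\FF$ that sends yes-instances to theorems of $\MALL$ and no-instances to non-theorems of $\MALLw$. It is \emph{complete} if both hold.

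\subsection{Syntax trees}
A \emph{clause} is a $\oplus$-combination of one or more literals and units. We regard maximal clauses as the leaves of the syntax tree, and call its other vertices \emph{nodes}. A formula is \emph{active} if it contains $\with$, and \emph{passive} otherwise. A \emph{guard} is an active node with a positive main connective. A formula \emph{exposes} $\with$ if it is a $\with$-formula, or a $\parr$-formula with an operand that exposes $\with$.

For subformula occurrences $u,v$ we write $u<v$, and say that $v$ is \emph{inside} $u$, if $v$ is a proper subformula occurrence of $u$. We call $u,v$ \emph{concurrent} if they are incomparable and the least subformula containing both is a $\parr$-formula. Concurrency of $u$ and $v$ is inherited by everything inside them. In these definitions a cedent counts as the $\parr$ of its members.

Only the $\parr$ rule passes both operands to the same premiss, which gives:

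\begin{observation}\label{obs:branch}
Read a branch of a derivation bottom-up. The formulas of each sequent on it are pairwise concurrent occurrences in the conclusion. If $u$ is principal at some step and $v$ occurs in a later sequent, then $v$ is inside $u$ or concurrent with $u$.
\end{observation}

\section{Patterns and hereditary fragments}\label{sec:patterns}

\subsection{Fans, duets and ladders}
A \emph{pattern} is a finite forest whose elements are labelled $\otimes$, $\oplus$ or $\with$. It \emph{occurs} in a formula or cedent if its elements can be mapped injectively to nodes with the same connectives, so that descendants of an element go inside its image and incomparable elements go to concurrent nodes. By Obs.~\ref{obs:branch}, a pattern occurring in any sequent of a derivation also occurs in the conclusion.

\begin{definition}[Fans and duets]
A \emph{fan} of size $c$ consists of $c$ incomparable positive elements, each with one child, labelled $\with$.

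A \emph{duet} of size $c$ consists of two mutually incomparable chains $g_1<\dots<g_c$ and $h_1<\dots<h_c$ of $\oplus$-elements, each element having one $\with$-child. The $\with$-child of $g_i$ is a leaf. That of $h_i$ is either a leaf or the parent of $h_{i+1}$.
\end{definition}

\begin{definition}[Ladders]
There are two kinds of \emph{round} of width $c$.
\begin{itemize}
\item A \emph{short round} is a $\otimes$-element $t$ with $c$ $\with$-children, called \emph{teeth}.
\item A \emph{long round} is a $\otimes$-element $t$ with a $\with$-child $w$, together with a $\oplus$-element $g$ that is incomparable with $t$ and has $c$ $\with$-children, called teeth.
\end{itemize}
A \emph{ladder} of width $c$ is a pattern made of an optional \emph{head}, a sequence of $r\geq0$ rounds, and an optional \emph{tail}. The head consists of $c$ $\with$-elements, also called teeth, each incomparable with every other element. The tail is one positive element. Teeth and tail are leaves, and no element is an ancestor of an element of an earlier round. Subject to this, later rounds and the tail may be attached anywhere.

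The \emph{type} of a ladder is the word with $\forall$ for the head, $\exists\forall$ for each round and $\exists$ for the tail. If the type has length $k$, we speak of a \emph{$\Sigma_k$-ladder} or a \emph{$\Pi_k$-ladder} according as it begins with $\exists$ or $\forall$. The empty pattern is the $\Sigma_0$-ladder.
\end{definition}

\begin{definition}[The fragments]
Let $k\geq1$ and $c\geq2$. Among the formulas and cedents in which no fan or duet of size $c$ occurs:
\begin{itemize}
\item $\Sc_{k,c}$ consists of those in which no $\Pi_k$-ladder of width $c$ occurs;
\item $\Pc_{k,c}$ consists of those in which no $\Sigma_k$-ladder of width $c$ occurs.
\end{itemize}
\end{definition}

For fixed $k$ and $c$ only finitely many patterns are excluded, so these classes are recognisable in polynomial time.

\subsection{Hereditary fragments}

\begin{definition}
A nonempty set of formulas is a \emph{hereditary fragment} if it is closed under the following replacements, made at any vertex of the syntax tree:
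\begin{enumerate}
\item[(H1)] commuting the operands of a connective, and reassociating $\parr$;
\item[(H2)] $A\circ B\leadsto A$, for any connective $\circ$;
\item[(H3)] $a\leadsto b$, \ $A\leadsto A\parr a$ \ and \ $A\with B\leadsto A\with(B\with a)$, for clauses $a,b$;
\item[(H4)] $A\circ B\leadsto A\circ P$, for $\circ$ positive and $P$ passive.
\end{enumerate}
Since clauses are leaves, (H2) and (H4) apply only where $A\circ B$ is not a clause.
\end{definition}

\begin{proposition}\label{prop:hered}
The formulas of $\Sc_{k,c}$ form a hereditary fragment, as do those of $\Pc_{k,c}$.
\end{proposition}
\begin{proof}
We check that a fan, duet or ladder occurring after a replacement also occurred before it. Relations between surviving nodes do not change, so only new non-$\parr$ nodes matter.

Suppose the new $\with$-node of (H3) is used. None of our patterns has a $\with$-element with a $\with$-child, so its parent is unused and can take its place.

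A new node in (H4) is passive, so it can only be a tail. Then no element lies in $A$, since nodes of $A$ are neither comparable nor concurrent with the tail. It follows that $A\circ P$ is not itself an element, and it can serve as the tail instead.
\end{proof}

Call a nonempty $\parr$-combination of clauses a \emph{bundle}. The \emph{instances} of a pattern are built as follows. For an element $u$ with label $\circ$, let $C_u$ be the $\parr$ of the formulas assigned to its children, omitted if there are none. Assign to $u$:
\begin{itemize}
\item $P\circ(D\parr C_u)$, if $u$ is positive and has children;
\item $1\otimes P$ or $0\oplus P$, according to $\circ$, if $u$ is a positive leaf;
\item $D'\with(D\parr C_u)$, if $\circ$ is $\with$. If $u$ is a leaf we also allow $D_1\with(D_2\with\cdots\with D_m)$, for any $m\geq2$.
\end{itemize}
Here $P$ is any passive formula and the $D$s are any bundles, chosen separately for each $u$. An instance is the $\parr$ of a bundle and the formulas assigned to the roots.

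\begin{lemma}\label{lem:inst}
If a pattern occurs in a member of a hereditary fragment $\FF$, then all of its instances belong to $\FF$.
\end{lemma}
\begin{proof}
Mark the nodes of the occurrence. A node with marked nodes in both operands is a $\parr$-node. So by (H1) and (H2) we may remove every unmarked node except these $\parr$-nodes, leaving the subformulas at positive leaves of the pattern intact for now, and cutting the other unmarked operands of marked nodes down to clauses.

At a positive leaf apply (H4) to each operand in turn. If the label is $\oplus$, one operand is not a clause, and we replace that one last. At the other positive elements apply (H4) to the unmarked operand. Finally (H3) and (H1) supply the bundles and the iterated $\with$s.
\end{proof}

\section{Encodings from QBFs to $\MALL(\mathsf w)$}\label{sec:lower}

By Lemma~\ref{lem:inst}, to prove hardness it suffices to encode QBFs as instances of patterns. We first replace provability by a game.

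\subsection{A token game}
\emph{Locks} $T$ and \emph{game formulas} $G$ are generated by:
\begin{align*}
T&::=\ol p\mid 1\mid T\otimes T\mid T\oplus T\\
G&::=p\mid\ol p\mid\bot\mid0\mid\top\mid G\parr G\mid G\with G\mid G\oplus G\mid T\otimes G
\end{align*}
A multiset of variables may \emph{pay} a lock: $\{p\}$ pays $\ol p$, the empty multiset pays $1$, the sum of payments for $T$ and $T'$ pays $T\otimes T'$, and a payment for either pays $T\oplus T'$.

A \emph{position} is a multiset of game formulas. At each turn Prover selects a compound formula in it.
\begin{itemize}
\item A $\parr$-formula is split into its operands.
\item A $\oplus$-formula is replaced by an operand of her choice.
\item A $\with$-formula is replaced by an operand chosen by Refuter. We say that she \emph{asks} it.
\item For $T\otimes G$ she must remove from the position a payment for $T$, and the formula is replaced by $G$.
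\end{itemize}
Prover wins on reaching a position containing $\top$ or a pair $p,\ol p$.

\begin{lemma}\label{lem:game}
Let $\Gamma$ be a position.
\begin{enumerate}
\item If $\MALLw$ proves $\Gamma$, then Prover has a winning strategy from $\Gamma$.
\item If Prover can force a position that $\MALL$ proves, then $\MALL$ proves $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2), each turn is a rule read bottom-up, and $\MALL$ proves $\vdash\Delta,T$ whenever $\Delta$ pays $T$.

For (1) we prove a stronger statement by induction on proofs. If $\MALLw$ proves $\Gamma,T_1,\dots,T_m$, where the $T_i$ are designated as locks, then from $\Gamma$ Prover can force either a win or a position containing a payment for some $T_i$.

Initial sequents and the $\bot$ rule are immediate. A $\parr$, $\with$ or $\oplus$ step on a game formula is a turn, and a $\oplus$ step on a lock only enlarges its set of payments. At a $\otimes$ step the two premisses concern disjoint parts of the position, so their strategies can be run one after the other. Prover stops as soon as she wins or can pay one of the $T_i$. Otherwise, if the principal formula is a lock $T\otimes T'$, she obtains disjoint payments for $T$ and $T'$. If it is a game formula $T\otimes G$, the first strategy gives a payment for $T$. She uses it to release $G$ and then runs the second strategy.
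\end{proof}

For a literal $\ell$ write $\ell^?$ for $\bot\oplus\ell$. Fix a number $N$. Let $[p]$ be the $\parr$ of $N$ copies of $p^?$, and $\langle p\rangle$ the $\otimes$ of $N$ copies of $\ol p$. We say that $p$ \emph{appears} when $p$ or $p^?$ enters the position.

For a monotone Boolean formula $\rho$, let $\rho^*$ be the lock obtained by replacing $p,\wedge,\vee$ by $\ol p,\otimes,\oplus$. The variables in any payment for $\rho^*$ satisfy $\rho$. Conversely, if $N$ is at least the length of $\rho$, then $N$ copies of each variable of a satisfying set include a payment. We always take $N$ this large. A QBF matrix $\varphi$ is read as a monotone formula, with a variable $v^1$ for each literal $v$ and $v^0$ for each literal $\neg v$.

\subsection{Encoding quantifier blocks in ladders}

\begin{lemma}\label{lem:ladder}
Let $L$ be a ladder with $r$ rounds, and let
\[
\Phi\ =\ (\forall Y_0)\ \exists X_1\forall Y_1\cdots\exists X_r\forall Y_r\ (\exists Z).\,\varphi,
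\]
where $\forall Y_0$ is present just if $L$ has a head, and $\exists Z$ just if it has a tail. Blocks may be empty. Suppose the width of $L$ is at least $\max_i|Y_i|$. If there is no tail, suppose that $\varphi$ is a disjunction of $d$ terms and the width is at least $d+\max_i|Y_i|$. Then from $L$ and $\Phi$ we can compute in polynomial time an instance of $L$ that is provable in $\MALL$ if $\Phi$ is true, and unprovable in $\MALLw$ if $\Phi$ is false.
\end{lemma}

\begin{proof}
Take fresh variables $\kappa_0,\dots,\kappa_r$ and $s_1,\dots,s_r$. The outermost bundle consists of $\kappa_0^?$ and of $[x^0],[x^1]$ for all $x\in X_1\cup\dots\cup X_r$. To the elements of round $i$ we assign
\begin{align*}
t_i&:\quad\Big(\ol\kappa_{i-1}\otimes\bigotimes_{x\in X_i}\big(\langle x^0\rangle\oplus\langle x^1\rangle\big)\Big)\otimes(D_i\parr C_{t_i}),\\
w_i&:\quad s_i^?\with(\kappa_i^?\parr C_{w_i}),\\
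g_i&:\quad(\ol s_i\otimes\top)\oplus(\bot\parr C_{g_i}),
\end{align*}
where $D_i$ is $\kappa_i^?$ if the round is short and $\bot$ if it is long. Each $y\in Y_i$ gets a tooth $[y^0]\with[y^1]$ in round $i$, or in the head if $i=0$. The matrix is encoded in one of two ways.
\begin{itemize}
\item If there is a tail, its passive operand $P$ is the $\parr$ of $(\ol\kappa_r\otimes\varphi^*)\otimes\top$ and the formulas $[z^0]\oplus[z^1]$ for $z\in Z$.
\item Otherwise each term $p_1\wedge\dots\wedge p_m$ of $\varphi$ gets a \emph{term tooth} $\ol\kappa_r^{\,?}\with\ol p_1^{\,?}\with\cdots\with\ol p_m^{\,?}$ in round $r$, or in the head if $r=0$.
\end{itemize}
Any remaining teeth are $\bot\with\bot$. This is a game formula. We say that Prover \emph{opens} $t_i$ or $g_i$ when she passes to its right operand. Opening $t_i$ uses up all copies of one of $x^0,x^1$, for each $x\in X_i$. We regard $x$ as set to the value whose copies were not used.

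\emph{Suppose $\Phi$ is true.} Prover asks the head and then plays the rounds in order. When she reaches round $i$, its roots $t_i$ and $g_i$ are available, as all their ancestors belong to earlier rounds. She opens $t_i$, setting $X_i$ by a winning strategy for $\Phi$. In a long round she next asks $w_i$. If Refuter chooses $s_i^?$, she takes the left operand of $g_i$ and reaches $\top$. Otherwise she opens $g_i$. In both kinds of round she now holds $\kappa_i$, and she asks the teeth.

If there is a tail, she finishes by choosing $Z$, paying $\ol\kappa_r\otimes\varphi^*$ and reaching $\top$. If not, the final position consists of formulas $\bot$ and $\ell^?$. Some term is true, so the literal that Refuter chose from its tooth has its complement in the position. $\MALL$ proves such a position, by selecting this pair and $\bot$ everywhere else. Now apply Lemma~\ref{lem:game}(2).

\emph{Suppose $\Phi$ is false,} and fix a winning strategy for the universal player. Call a long round $i$ \emph{spoilt} if $g_i$ is opened before $w_i$ is asked. Refuter plays as follows.
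\begin{itemize}
\item At $w_i$ he chooses $s_i^?$ just if round $i$ is spoilt.
\item At the teeth of a spoilt round he chooses $\ol\kappa_r^{\,?}$ in term teeth, and anything in the others.
\item At all other teeth he sets $Y_i$ by the fixed strategy. In a term tooth he chooses $\ol p_j^{\,?}$ for a $p_j$ that is false under the resulting assignment.
\end{itemize}
To see that the last instruction makes sense, note that $\kappa_i$ can appear only if $t_i$ has been opened and round $i$ is never spoilt. Opening $t_i$ in turn requires $\kappa_{i-1}$. So when a tooth of an unspoilt round $i$ is asked, $t_1,\dots,t_i$ have been opened in this order and no earlier round is spoilt. Thus $X_1,\dots,X_i$ are set, and the strategy determines $Y_0,\dots,Y_i$.

Prover never reaches $\top$ through $g_i$, since $s_i$ appears only if $g_i$ has been opened. To reach $\top$ in the tail she needs $\kappa_r$. Then no round is spoilt, and the variables $v^b$ available to her are consistent with one assignment that follows the universal strategy. So she cannot pay $\varphi^*$.

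Negative literals enter the position only from term teeth. If round $r$ is spoilt, the literal is $\ol\kappa_r$, and $\kappa_r$ never appears. Otherwise it is $\ol p$ for a false $p$, whose copies have all been used up or never appear. So Prover does not win, and Lemma~\ref{lem:game}(1) applies.
\end{proof}

\subsection{Encoding quantifiers without $\otimes$-guards}
In a ladder, Prover commits to her values by splitting the context. In the next two encodings she commits by choosing which guard to open next.

Let all positive elements of a pattern be $\oplus$-elements with children. Take variables $u^0,u^1$ for each element $u$, and let $\rho$ be a monotone formula in them. The \emph{$\rho$-instance} assigns
\[
\big([g^0]\parr(\rho^*\otimes\top)\big)\oplus\big([g^1]\parr C_g\big)
\qquad\text{and}\qquad
[w^0]\with\big([w^1]\parr C_w\big)
\]
to each $\oplus$-element $g$ and $\with$-element $w$, and has outermost bundle $\bot$. Prover \emph{abandons} or \emph{opens} $g$ by choosing the left or right operand. Refuter \emph{answers} $0$ or $1$ at $w$.

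By Lemma~\ref{lem:game}, this instance is provable in $\MALL$ if Prover can make $\rho$ true and abandon at least one guard. It is unprovable in $\MALLw$ if Refuter can keep $\rho$ false of the variables that appear.

\begin{lemma}\label{lem:plus}
Let $\Phi=\exists x_1\forall y_1\cdots\exists x_n\forall y_n.\varphi$. Given a fan of size $4n$ with positive labels all $\oplus$, or a duet of size $3n+1$, we can compute in polynomial time an instance of a subpattern that is provable in $\MALL$ if $\Phi$ is true, and unprovable in $\MALLw$ if $\Phi$ is false.
\end{lemma}

\begin{proof}
\emph{Fans.} Name the guards $g_{ibe}$, for $1\le i\leq n$ and $b,e\in\{0,1\}$, and their children $w_{ibe}$. The four guards with first index $i$ form \emph{row} $i$. Opening $g_{ibe}$ will mean that $x_i=b$ and that Prover has seen $y_{i-1}=e$. Put
\[
S_{ibe}=g_{ibe}^1\wedge\bigwedge_{(b',e')\neq(b,e)}g_{ib'e'}^0,\qquad
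X_i^b=\bigvee_eS_{ibe},\qquad
Y_i^d=\bigvee_{b,e}(S_{ibe}\wedge w_{ibe}^d).
\]
Let $\rho$ be the conjunction of $\varphi[X_i^b/x_i^b,\,Y_i^d/y_i^d]$ and the formulas $\bigvee_{b,e}(S_{ibe}\wedge Y_{i-1}^e)$ for $1\le i\le n$, omitting $Y_0^e$.

If $\Phi$ is true, Prover opens the appropriate guard of each row in turn, and asks its child. She then abandons all other guards.

If $\Phi$ is false, Refuter fixes his answer for row $i$ when its first guard is opened. If some $g_{i+1,b,e}$ is already open, the answer is $1-e$. Otherwise he follows a winning universal strategy if all earlier rows have an open guard, and answers arbitrarily if not. For $\rho$ to hold, exactly one guard must be opened in each row. If row $i+1$ was opened before row $i$, then the conjunct for $i+1$ fails. If this happened for no $i$, then Refuter followed his strategy throughout, and the first conjunct fails.

\emph{Duets.} Name the first chain $e_1<f_1<g_1<\dots<e_n<f_n<g_n<e_{n+1}$, and name the $\with$-children of $e_i,f_i,g_i$ by $x_i,z_i,y_i$ respectively. From the second chain keep $h_1<\dots<h_n$, with $\with$-children $w_i$. Put
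\[
\rho\ =\ \varphi\vee\bigvee_{i\leq n}\Big(\big(h_i^0\wedge(x_i^1\vee z_i^1)\big)\vee\big(x_i^0\wedge w_i^1\wedge f_i^0\big)\vee\big(w_i^0\wedge(e_i^0\vee z_i^0)\big)\Big).
\]
The value of $x_i$ is Refuter's answer, but Prover can dictate it whenever $e_i$ and $h_i$ are available.
\begin{itemize}
\item To obtain $1$, she opens $h_i$, asks $w_i$, opens $e_i$, asks $x_i$ and opens $f_i$. If the answer at $w_i$ is $0$, she instead wins by abandoning $e_i$. If the answer at $x_i$ is $0$, she wins by abandoning $f_i$.
\item To obtain $0$, she opens $e_i$, asks $x_i$, opens $f_i$, asks $z_i$, opens $h_i$ and asks $w_i$. If the answer at $x_i$ or $z_i$ is $1$, she instead wins by abandoning $h_i$. If the answer at $w_i$ is $0$, she wins by abandoning $g_i$.
\end{itemize}
She then opens $g_i$ and asks $y_i$. Now $e_{i+1}$ is available, and so is $h_{i+1}$ if $i<n$. So if $\Phi$ is true she can make $\varphi$ true and finally abandon $e_{n+1}$.

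If $\Phi$ is false, Refuter fixes each answer at the moment when the parent guard is opened.
\begin{itemize}
\item At $x_i$ and at $z_i$ the answer is $1$ just if $h_i$ is then open.
\item At $w_i$ it is $0$ just if $e_i$ is then open and $f_i$ is not.
\item At $y_i$ it follows a winning universal strategy. The answers at $x_1,\dots,x_i$ are fixed by then.
\end{itemize}
Thus $\varphi$ stays false, and we check the three disjuncts for $i$. If $h_i$ is abandoned, the answers at $x_i$ and $z_i$ are $0$. If $x_i^0$ and $w_i^1$ appear, then $e_i$ was open when $h_i$ was opened, hence so was $f_i$, and $f_i^0$ cannot appear. If $w_i^0$ appears, then $e_i$ is open and $f_i$ can be opened only after $h_i$, so neither $e_i^0$ nor $z_i^0$ can appear.
\end{proof}

\subsection{Hardness of hereditary fragments}
We say that a pattern occurs in $\FF$ if it occurs in some member of $\FF$.

\begin{proposition}\label{prop:hard}
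Let $\FF$ be a hereditary fragment and $k\geq1$.
\begin{enumerate}
\item If $\Sigma_k$-ladders of every width occur in $\FF$, then $\FF$ is $\Sigma^p_k$-hard. Likewise for $\Pi_k$-ladders and $\Pi^p_k$.
\item If fans of every size, duets of every size, or ladders with arbitrarily many rounds occur in $\FF$, then $\FF$ is $\PSPACE$-hard.
\end{enumerate}
\end{proposition}
\begin{proof}
By Thm.~\ref{thm:qbf} and Lemmas~\ref{lem:inst}, \ref{lem:ladder} and \ref{lem:plus}, it suffices to construct large enough patterns occurring in $\FF$ in polynomial time.

For (1), there are only finitely many ladders of a given type, apart from the number of teeth. So one of them occurs at every width.

For (2), take ladders first. Delete head and tail, and keep one tooth per round. Colour each pair $i<j$ of rounds by their kinds and by the ancestor relation between their elements. There are finitely many colours. By Ramsey's theorem and the pigeonhole principle, there is one colour such that, for every $r$, the ladder with $r$ rounds and all pairs of that colour occurs in $\FF$. This ladder is computable in time polynomial in $r$. Take $r=n+1$ and keep only $t_{n+1}$ from the last round, as a tail. Lemma~\ref{lem:ladder} now encodes QBFs with prefix $\exists x_1\forall y_1\cdots\exists x_n\forall y_n$.

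For fans, we may assume by the pigeonhole principle that the positive labels are all $\otimes$ or all $\oplus$. In the first case they are ladders of width $1$, and in the second Lemma~\ref{lem:plus} applies. For duets, we may similarly assume that the $\with$-children of the $h_i$ are all leaves, or that all but the last are parents of $h_{i+1}$. This determines the duet of each size.
\end{proof}

\section{Proof search as alternating time predicates}\label{sec:upper}

This section applies verbatim to either logic. The parameter $c$ is fixed, ladders have width $c$, and $n$ is the length of the input cedent.

We use a single existential quantifier to guess a large part of a proof, including many $\with$-steps. Dually, we use a single universal quantifier to cover a large part of a refutation, including many $\oplus$-steps.

\subsection{Absorbing $\with$ into existential phases}
A derivation is \emph{$K$-truncated} if each branch is followed bottom-up until it reaches an initial sequent or until $K$ pairwise concurrent $\with$-nodes have been principal on it, whichever comes first. In the latter case it ends in an \emph{open leaf}. A cedent is provable just if it has a $K$-truncated derivation whose open leaves are provable.

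\begin{lemma}\label{lem:size}
A $K$-truncated derivation has at most $(n+1)^{K+1}$ branches, each with at most $n$ steps.
\end{lemma}
\begin{proof}
Associate with a branch the set $C$ of operands chosen at its $\with$-steps. The innermost members of $C$ have pairwise concurrent parents, so there are at most $K$ of them. They determine $C$, which consists of all operands of $\with$-nodes that contain or equal one of them. So there are at most $(n+1)^K$ such sets.

Now fix $C$, and at each $\with$-step keep only a premiss whose operand is in $C$. In the remaining tree no formula is duplicated. It therefore has at most $n$ steps and at most $n+1$ branches.
\end{proof}

A cedent is \emph{stable} if none of its formulas has main connective $\parr$ or $\with$. A derivation of a stable cedent $\Gamma$ is \emph{tensorial} if every step whose principal formula is an active $\oplus$-formula of $\Gamma$ lies above some $\with$-step.

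\begin{lemma}\label{lem:leaves}
Suppose that no fan of size $c$ occurs in $\Gamma$. Let $\Delta$ be an open leaf of a $K$-truncated derivation of $\Gamma$, and let a $\Sigma_j$-ladder $L$ occur in $\Delta$, where $j\geq0$.
\begin{enumerate}
\item If $K=2c$, then a $\Pi_{j+1}$-ladder occurs in $\Gamma$.
\item If $K=2c^2$, $\Gamma$ is stable and the derivation is tensorial, then a $\Sigma_{j+2}$-ladder occurs in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots of $L$ other than its tail are concurrent guards, so $L$ has at most $c$ roots. Take any $2c$ pairwise concurrent $\with$-nodes that are principal on the branch to $\Delta$. Each root of $L$ is inside at most one of them. By Obs.~\ref{obs:branch}, at least $c$ of them are therefore concurrent with all of $L$. In case (1) these form a head.

In case (2), the active formulas of $\Gamma$ are concurrent guards, so there are fewer than $c$ of them. One of them, $g$, thus contains $2c$ of the $K$ concurrent $\with$-nodes. Among these choose $c$ teeth concurrent with all of $L$. If $g$ is a $\otimes$-node, it forms a short round with these teeth.

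Otherwise let $w$ be principal in the lowest $\with$-step of the branch, and let $t$ be the formula of $\Gamma$ containing $w$. As $t$ is principal below that step and the derivation is tensorial, $t$ is a $\otimes$-node. In particular $t$ is different from $g$, and so concurrent with it. Hence $t,w,g$ and the teeth form a long round.

In either case all elements of the new round are principal below $\Delta$. By Obs.~\ref{obs:branch} the round can be placed before $L$.
\end{proof}

\subsection{Absorbing $\oplus$ into universal phases}
A \emph{resolution} of a cedent is a stable cedent obtained by repeatedly splitting $\parr$-formulas and replacing $\with$-formulas by one operand. We say that these $\with$-nodes are \emph{resolved}. By invertibility, a cedent is provable just if all its resolutions are.

Let $\Gamma$ be stable. A \emph{silent step} replaces an active $\oplus$-formula by an operand that does not expose $\with$, and then splits $\parr$-formulas as far as possible. The result is again stable. We call $\Gamma$ \emph{tensorially provable} if some cedent obtained from it by zero or more silent steps has a tensorial proof.

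A \emph{move} of $\Gamma$ is an operand $m$ of a $\oplus$-node such that $m$ exposes $\with$, and its parent can be made a formula of the cedent by zero or more silent steps along the path to it. Let $\Gamma[m]$ be the result of making just these steps and then choosing $m$. Every resolution of $\Gamma[m]$ resolves at least one $\with$-node, and all the nodes it resolves are equal to or inside $m$.

\begin{lemma}\label{lem:normal}
A stable cedent $\Gamma$ is provable if and only if it is tensorially provable or $\Gamma[m]$ is provable for some move $m$.
\end{lemma}
\begin{proof}
The `if' direction is clear. For the converse we use induction on the length of $\Gamma$. Take a proof that is not tensorial. Some active formula $A_0\oplus A_1$ of $\Gamma$ is then principal, with operand $A_i$ say, at a step with no $\with$-step below it. Each step below it passes this formula to exactly one premiss. Replace the formula by $A_i$ along this path and delete the step. This gives a proof of $\Gamma$ with $A_i$ in place of $A_0\oplus A_1$.

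If $A_i$ exposes $\with$, it is the required move. Otherwise the corresponding silent step yields a provable cedent $\Gamma'$, to which the inductive hypothesis applies. If $\Gamma'$ is tensorially provable, so is $\Gamma$. If instead $\Gamma'[m]$ is provable, then $m$ is also a move of $\Gamma$. Either $m$ is inside $A_i$, and $\Gamma[m]=\Gamma'[m]$, or it is in another formula, and $\Gamma[m]$ follows from $\Gamma'[m]$ by $\parr$ and $\oplus$ steps.
\end{proof}

A \emph{refutation} of $\Delta$ is a set $\mathcal R$ of stable cedents such that:
\begin{enumerate}
\item[(R1)] $\mathcal R$ contains a resolution of $\Delta$;
\item[(R2)] for each $\Gamma\in\mathcal R$ and each move $m$ of $\Gamma$, it contains a resolution of $\Gamma[m]$;
\item[(R3)] no member of $\mathcal R$ is tensorially provable.
\end{enumerate}
Here cedents are sets of pairwise concurrent occurrences in $\Delta$. By Lemma~\ref{lem:normal} and induction on length, all members of a refutation are unprovable, and hence so is $\Delta$.

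The next lemma is the reason why $\oplus$ does not contribute to alternation.

\begin{lemma}\label{lem:small}
If $\Delta$ is unprovable and no fan or duet of size $c$ occurs in it, then $\Delta$ has a refutation of size polynomial in $n$.
\end{lemma}
\begin{proof}
Fix an unprovable resolution of every unprovable cedent. Let $\Gamma_0$ be the one fixed for $\Delta$. A \emph{play} is a sequence $m_1,\dots,m_\ell$, where $m_j$ is a move of $\Gamma_{j-1}$ and $\Gamma_j$ is the resolution fixed for $\Gamma_{j-1}[m_j]$. The cedents $\Gamma_\ell$, over all plays, form a refutation. There may be exponentially many plays, but we show that $\Gamma_\ell$ is determined by a bounded number of nodes.

Fix a play, and put $M_j=\{m_1,\dots,m_j\}$ and $M=M_\ell$. A play is a branch of a derivation, so Obs.~\ref{obs:branch} applies to it. Concurrent moves have concurrent parents, and these parents are guards. Since there is no fan of size $c$, each $M_j$ has fewer than $c$ innermost members. These determine $M_j$: it consists of the operands of $\oplus$-nodes of $\Gamma_0$ that expose $\with$ and contain or equal an innermost member. Indeed, such an operand must have been chosen, and silent steps never choose one. So there are at most $(n+1)^c$ possibilities for each $M_j$.

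Next, $\Gamma_j$ is determined by $M_j$ and the choices at the $\with$-nodes resolved so far, regardless of their order. This is because the $\oplus$-nodes of $\Gamma_0$ decomposed so far are exactly those containing a member of $M_j$, and the operand chosen is the one leading to that member. Call a $\with$-node resolved by one of the moves \emph{free} if no member of $M$ is inside it. The choices at the other such nodes can be read off from $M$.

Regard $M$ as a forest under $<$, and cut it after each element with more than one child. This divides it into fewer than $2c$ chains, which we call \emph{segments}. Two segments are either concurrent, or one lies entirely inside all members of the other. A \emph{session} is a maximal run of consecutive moves from one segment. A move or session is \emph{recording} if it resolves a free node.

We claim that no segment has more than $2c^2$ recording sessions. Suppose that $\alpha$ does. Between consecutive sessions of $\alpha$ there is a move from another segment. That segment is concurrent with $\alpha$, since its move comes after one move of $\alpha$ and before another. So some segment $\beta$ concurrent with $\alpha$ has at least $c$ moves.

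Let $g_1<\dots<g_c$ be the parents of $c$ recording moves of $\alpha$, and let $y_i$ be a free node resolved by the $i$th of them. Then $y_i$ is inside $g_i$. It is not inside $g_{i+1}$, which is decomposed later, and it does not contain $g_{i+1}$, since it is free. So it is concurrent with $g_{i+1}$. Similarly, let $h_1<\dots<h_c$ be the parents of $c$ moves of $\beta$, and let $w_i$ be any $\with$-node resolved by the $i$th. Then $w_i$ is inside $h_i$, and either contains $h_{i+1}$ or is concurrent with it. These nodes form a duet of size $c$, which proves the claim.

There are thus at most $4c^3$ recording sessions. Describe the play by $M$ and, for each recording session in order, the sets $M_j$ at its start and end. There are polynomially many such descriptions.

It remains to see that a description determines $\Gamma_\ell$. We recover the recording sessions in order. At the start of one, every earlier choice at a $\with$-node is known, either from $M$ or from an earlier recording session. So the current cedent is known. The moves of the session are known, and they form a chain, so their order is known too. Replaying them with the fixed resolutions gives the choices made in this session. After the last recording session all choices are known, and with $M$ they determine $\Gamma_\ell$.
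\end{proof}

\subsection{The upper bounds}

\begin{theorem}\label{thm:upper}
For $k\geq1$ and $c\geq2$, provability of cedents in $\Pc_{k,c}$ is in $\Pi^p_k$, and provability of cedents in $\Sc_{k,c}$ is in $\Sigma^p_k$.
\end{theorem}
\begin{proof}
We prove the first statement by induction on $k$.

A cedent in $\Pc_{1,c}$ has no positive nodes, so its resolutions consist of clauses. In $\MALL$, a cedent of clauses is provable just if one of the following holds:
\begin{itemize}
\item some clause contains $\top$;
\item one clause contains $1$ and all the others contain $\bot$;
\item two clauses contain complementary literals and all the others contain $\bot$.
\end{itemize}
In $\MALLw$ the requirements on the other clauses are dropped. Both tests take polynomial time, so provability is in $\coNP$.

Let $k\geq2$. We first show that tensorial provability of a stable $\Gamma\in\Pc_{k,c}$ is in $\Sigma^p_{k-1}$. Guess the silent steps and a $2c^2$-truncated tensorial derivation of the result, which has polynomial size by Lemma~\ref{lem:size}. By Lemma~\ref{lem:leaves}(2), no $\Sigma_{k-2}$-ladder occurs in an open leaf. If $k=2$, this means that there are no open leaves. If $k>2$, they lie in $\Pc_{k-2,c}$, and by the inductive hypothesis the provability of all of them is a $\Pi^p_{k-2}$ condition.

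Now let $\Delta\in\Pc_{k,c}$. By Lemma~\ref{lem:small}, $\Delta$ is unprovable just if it has a refutation of polynomial size. Conditions (R1) and (R2) can be checked in polynomial time. The members of a refutation lie in $\Pc_{k,c}$, so (R3) is a $\Pi^p_{k-1}$ condition. Hence unprovability is in $\Sigma^p_k$.

For the second statement, guess a $2c$-truncated derivation of $\Gamma\in\Sc_{k,c}$. By Lemma~\ref{lem:leaves}(1), there are no open leaves if $k=1$, and they lie in $\Pc_{k-1,c}$ if $k>1$. Their provability is then a $\Pi^p_{k-1}$ condition.
\end{proof}

\section{Main results and comparison with focussing}\label{sec:main}

\subsection{The classification}

\begin{theorem}\label{thm:main}
The following hold for both $\MALL$ and $\MALLw$, for every $k\geq1$ and every hereditary fragment $\FF$.
\begin{enumerate}
\item For each $c\geq2$, $\Sc_{k,c}$ is $\Sigma^p_k$-complete and $\Pc_{k,c}$ is $\Pi^p_k$-complete.
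\item Either $\FF\subseteq\Sc_{k,c}$ for some $c$, or $\FF$ is $\Pi^p_k$-hard.
\item Either $\FF\subseteq\Pc_{k,c}$ for some $c$, or $\FF$ is $\Sigma^p_k$-hard.
\item Either $\FF\subseteq\Sc_{j,c}$ for some $j$ and $c$, or $\FF$ is $\PSPACE$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\FF$ lies in no $\Sc_{k,c}$, then fans of every size, duets of every size or $\Pi_k$-ladders of every width occur in it. So (2) follows from Prop.~\ref{prop:hard}, and (3) is dual. If $\FF$ lies in no $\Sc_{j,c}$ at all, then the hypothesis of Prop.~\ref{prop:hard}(2) holds, which gives (4).

The upper bounds in (1) are Thm.~\ref{thm:upper}. For hardness, fix a type of length $k$ and any width. Take the ladder of this type whose rounds are short and whose positive elements are $\otimes$-elements forming a chain. Let $A$ be the instance with binary teeth in which every bundle and every $P$ is $\bot$. The positive nodes of $A$ form a chain, so it has no duet and no fan of size $2$.

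Nor does it have a ladder of the dual type of length $k$. If our type begins with $\forall$, such a ladder needs more positive nodes than $A$ has ($k$ odd), or more guards ($k$ even). If our type begins with $\exists$, it must use all the guards ($k$ odd) or all the positive nodes ($k$ even), together with a head. But every $\with$-node of $A$ is inside the outermost guard, so there can be no head.

Hence $\Sigma_k$-ladders of every width occur in $\Sc_{k,c}$, and $\Pi_k$-ladders of every width occur in $\Pc_{k,c}$. Now apply Props.~\ref{prop:hered} and \ref{prop:hard}(1).
\end{proof}

In particular, for fixed $k$ and $c$, there are polynomial-time encodings in both directions between the theorems in $\Sc_{k,c}$ (or $\Pc_{k,c}$) and the true QBFs of the corresponding prefix class. We also obtain the promised optimality:

\begin{corollary}
Suppose $\Sigma^p_k\neq\Pi^p_k$. A hereditary fragment is in $\Sigma^p_k$ if and only if it is contained in some $\Sc_{k,c}$. It is in $\Pi^p_k$ if and only if it is contained in some $\Pc_{k,c}$.
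\end{corollary}

If passive side formulas may be added freely, then the complexity is determined exactly, with no assumption on the hierarchy.

\begin{corollary}\label{cor:exact}
Let $\FF$ be a hereditary fragment such that $A\parr P\in\FF$ whenever $A\in\FF$ and $P$ is passive. Then $\FF$ is complete for one of
\[
\NP,\quad\Pi^p_2,\quad\Sigma^p_3,\quad\Pi^p_4,\quad\dots,\quad\PSPACE.
\]
\end{corollary}
\begin{proof}
Write $\mathcal E_{k,c}$ for $\Sc_{k,c}$ if $k$ is odd and for $\Pc_{k,c}$ if $k$ is even. Thus $\mathcal E_{k,c}$ excludes the tailless ladders whose type has length $k$. If $\FF$ lies in no $\mathcal E_{k,c}$, it is $\PSPACE$-complete by Prop.~\ref{prop:hard}(2).

Otherwise take the least $k$ with $\FF\subseteq\mathcal E_{k,c}$ for some $c$. Fans and duets in $\FF$ have bounded size, so by minimality tailless ladders with type of length $k-1$ occur at every width. For $k=1$ this is the empty ladder. Adding $1\otimes1$ by a $\parr$ gives them a tail, so Prop.~\ref{prop:hard}(1) matches the upper bound.
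\end{proof}

\subsection{Comparison with Das's fragments}\label{sec:compare}
Das's fragments are $\{A:\nd(A)\leq k\}$ and $\{A:\cond(A)\leq k\}$. We follow the definitions in the June 2019 arXiv version of \cite{Das20}.

Both functions count the phases along one branch of proof search, starting in a nondeterministic phase for $\nd$ and a co-nondeterministic phase for $\cond$. The branch splits $\parr$-formulas first, then decomposes $\with$-formulas, and otherwise decomposes the least positive formula under a fixed total order $\prec$. At a positive connective it keeps the operand with the larger value of $\nd$, and at $\with$ the operand with the larger value of $\cond$. In the version for $\MALL$, clauses containing $\bot$ count as atoms.

It is stated there that $\prec$ is irrelevant, but it can affect the last phase. The provable cedent
\[
p\oplus\ol p,\quad(p\with\ol p)\oplus0
\]
receives $\nd=2$ if the first formula is least, and $\nd=3$ otherwise, and every proof of it has three phases. We therefore fix an order in which active formulas precede passive ones, so that this last phase is counted.

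\begin{proposition}\label{prop:das}
If $\nd(A)\leq k$ then $A\in\Sc_{k,k+1}$. If $\cond(A)\leq k$ then $A\in\Pc_{k,k+1}$.
\end{proposition}
\begin{proof}
A \emph{switching} of $A$ starts from the root and keeps both operands of each $\parr$ and one operand of each other connective that it meets. Its \emph{weight} is $2$ for each kept positive formula whose kept operand exposes $\with$. We add a single $1$ if it keeps some passive positive formula that is not counted as an atom. Let $W(A)$ be the greatest weight. Then, for formulas and cedents alike,
\[
\cond(A)=1+W(A),\qquad
\nd(A)=\begin{cases}2+W(A)&\text{if $A$ exposes $\with$,}\\ \max(1,W(A))&\text{otherwise.}\end{cases}
\]
This follows by induction along the branch. Passive positive formulas wait until no active formula remains, and then add one phase in total. Moreover the weights of parallel formulas combine by adding their even parts and taking the maximum of their parities. This operation is monotone, so the operand that is best in isolation is also best in context.

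Given an occurrence of a fan, duet or ladder, take a switching that keeps all its nodes and elsewhere prefers active operands. For each guard of the pattern, follow the path to one of its $\with$-children. The last positive formula before the first $\with$ on this path contributes $2$, and different guards give different formulas. A tail contributes a further $1$ if passive, or $2$ if active. If there is a head and $A$ does not expose $\with$, then the path from the root to the head contributes a further $2$.

So a $\Sigma_k$-ladder gives $\cond(A)\geq k+1$, and a $\Pi_k$-ladder gives $\nd(A)\geq k+1$. A fan or duet of size $k+1$ gives $W(A)\geq2k+2$.
\end{proof}

For an arbitrary order, the same induction with the parities ignored shows that $\lfloor\nd/2\rfloor$ and $\lceil\cond/2\rceil$ are unchanged. So the choice of order is immaterial in the first claim when $k$ is odd, and in the second when $k$ is even.

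The inclusions are far from being equalities.

\begin{example}
Let $A_0=1$ and $A_{n+1}=1\with(0\oplus A_n)$. These formulas are provable and have no concurrent nodes. So they lie in every $\Sc_{k,c}$, and in every $\Pc_{k,c}$ with $k\geq2$. But each proof of $A_n$ has a branch that alternates $n$ times between $\with$ and $\oplus$. Thus no bound on the phases of focussed proofs captures them, even if we minimise over all proofs.

For an example with exponential branching, take the formulas $B_n$ of the introduction. Their guards form a chain of $\oplus$-nodes, so they lie in $\Pc_{2,2}$, whereas $W(B_n)\geq2n$. Changing these guards to $\otimes$ produces ladders with $n$ rounds, and $B_n\parr B_n$ contains a duet of size $n$. Prop.~\ref{prop:hard}(2) gives the hardness claims made there.
\end{example}

\section{Conclusions and further remarks}\label{sec:conc}

We have characterised the hereditary fragments of $\MALL$ and $\MALLw$ at each level of the polynomial hierarchy by excluded patterns, and the characterisation is the same for both logics. A universal quantifier block corresponds to many concurrent $\with$s, and an existential block before it corresponds to a $\otimes$ that forces the context to be split. The connective $\oplus$ can also force commitments, through the order in which guards are opened. However, it can do so on a large scale only in fans and duets, where the complexity is already $\PSPACE$.

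Two limitations should be noted. First, the degrees of our polynomials grow with $c$, and we have not tried to minimise them. Second, the optimality statements depend on (H3) and (H4), which provide room to evaluate a matrix. For classes closed only under deleting subformulas and changing literals, Thm.~\ref{thm:upper} still applies but need not be tight. A classification of those would have to locate the boundary between $\mathbf P$ and $\NP$ inside multiplicative linear logic, and we leave this open.

It would also be natural to look for excluded patterns in intuitionistic logic. Lemmas~\ref{lem:size} and \ref{lem:small} both rely on each occurrence being decomposed at most once on a branch, so contraction would call for a different argument.

\end{document}
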